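\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1 \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\begin{document}

\title[Rough delay equations with unbounded drift]{Singular rough delay equations with unbounded drift: A direct proof of well-posedness and polynomial bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

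\keywords{rough paths, delay differential equations, a priori bounds, weighted norms, random dynamical systems}
\subjclass[2020]{60L20, 34K50, 37H10}

\begin{abstract}
We consider differential equations driven by a $\gamma$-H\"older rough path, $\gamma>\frac13$, whose drift depends on a segment of the past and whose diffusion coefficient contains a discrete delay. For linear drifts, Ghani Varzaneh and Riedel obtained well-posedness and a polynomial bound for the solution by a decomposition of flows. We give a short proof which needs only the sewing lemma, Taylor's formula and one application of Banach's fixed point theorem. The polynomial bound expresses that the Picard map preserves the unit ball of a weighted seminorm. The argument covers every Lipschitz drift, lowers the regularity of the diffusion coefficient from $C^4_b$ to $C^3_b$, and shows that the solution map is locally Lipschitz.
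\end{abstract}

\maketitle

\section*{Introduction}

In a delay differential equation, the present rate of change of a system is determined by its history. When the system is also exposed to a noise that is not a semimartingale, such as a fractional Brownian motion, rough path theory \cite{Gub04,FH20} gives the equation a pathwise meaning. This article is about
\begin{align}\label{eq:linear}
\begin{split}
\dd y_t&=A\Big(y_t,\int_{-r}^0 y_{t+\theta}\,\pi(\dd\theta)\Big)\dd t+G(y_t,y_{t-r})\,\dd\X_t,\quad t\ge0,\\
y_s&=\xi_s,\quad -r\le s\le0,
\end{split}
\end{align}
where $A$ is linear, $\pi$ is a matrix of finite signed measures and $\X$ is a rough path with a delayed L\'evy area. Because of the discrete delay in $G$, such equations are called \emph{singular}.\smallskip

Neuenkirch, Nourdin and Tindel \cite{NNT08} introduced the delayed area and solved equations with bounded coefficients. The associated dynamics were developed in \cite{GVRS22,GVR21}, and \cite{GVR21} admits a linear drift with a discrete delay. The result we reprove is due to Ghani Varzaneh and Riedel \cite[Theorem 3.2]{GVR25}. It says that for $G\in C^4_b$ (or $G\in C^3_b$ if $A=0$), equation \eqref{eq:linear} has a unique global solution, and that on $[0,r]$ this solution depends continuously on $\xi$ and is bounded by a \emph{polynomial} in the norms of $\xi$ and $\X$. The results of \cite{GVR25} on Lyapunov exponents and invariant manifolds rest on this growth rate.\smallskip

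The proof in \cite{GVR25} follows the flow decomposition of Riedel and Scheutzow \cite{RS17}. It starts from the solution theory of the driftless equation, differentiates its flow, and estimates the Jacobian and its inverse. The drift is then restored through a path dependent ordinary differential equation on each piece of a partition. Continuous and discrete Gronwall arguments bound the pieces, and the H\"older norms are reassembled from them. The same kind of transformation is used in \cite{Duc20} and, for lattice equations with a delayed drift, in the recent work \cite{ZZH26}. For other approaches to related equations, see \cite{LY25} on non-explosion without delay and \cite{KNP24} on path dependent coefficients.\smallskip

We work with the equation as it stands. We measure increments over times of length at most $h$ and discount them by $e^{-\lambda t}$. Adding up such increments to bound the path itself loses a factor $(\lambda h)^{-1}$. As $G$ is bounded, only the drift feels the size of the path, and integrating the drift gains a factor $h$. Hence $\lambda$ has to be large compared with the drift alone, whereas the noise only forces $h$ to be polynomially small. The resulting bound is $e^{\lambda r}$ times a power of $1/h$.\smallskip

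Several ingredients are borrowed. Exponential weights in fixed point arguments go back to Bielecki \cite{Bie56}. Weighted H\"older norms with one parameter were used for rough equations by Bailleul and Gubinelli \cite{BG17}; see also \cite{ABZ26}. Composition estimates that are linear in the remainder appear in \cite[Section 3]{Duc20} and, to all orders, in \cite{ABZ26}. Writing $G(p)-G(q)$ as a product is a device from \cite[Chapter 8]{FH20}. Our own step is to choose the rate $\lambda$ independently of the scale $h$, in a seminorm for which the Picard map preserves a ball on all of $[0,r]$. This yields the following.
\begin{itemize}
\item Existence, uniqueness, the polynomial bound and continuity come from a single fixed point argument (Theorem \ref{thm:main}). No flow and no earlier solution theory is used, and $[0,r]$ is not subdivided to construct the solution.
\item The hypothesis $G\in C^3_b$ is enough for every $A$. Well-posedness under this hypothesis was anticipated in \cite[Remark 3.5]{GVR25}, where it is left open whether the bound stays polynomial.
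\item The drift may be any Lipschitz functional of the segment, the polynomial can be taken of degree five, and the solution map is Lipschitz on bounded sets.
\end{itemize}
As in \cite{NNT08}, our norm on controlled paths includes the H\"older seminorm of the path. The norm displayed in \cite[(1.1)]{GVR25} omits this term, and Remark \ref{rem:norm} shows that the bound cannot hold without it.\smallskip

Section \ref{sec:prelim} fixes notation and recalls the delayed rough integral. Section \ref{sec:weights} introduces the weighted seminorms. The theorem is stated and proved in Section \ref{sec:main}, and Section \ref{sec:rds} deduces the cocycle property.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation and basic definitions}
We fix $r>0$ and $\frac13<\beta\le\gamma\le\frac12$, and adopt these conventions.
\begin{itemize}
\item Paths take values in finite-dimensional Euclidean spaces, and $m_{s,t}:=m_t-m_s$. For a function $g$ of two times in an interval $J$, we set $\|g\|_{\alpha;J}:=\sup_{s<t}|g_{s,t}|/(t-s)^\alpha$. For a path, this seminorm is applied to its increments. We drop $J$ when it is the whole domain.
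\item A function is in $C^k_b$ if it and its derivatives up to order $k$ are continuous and bounded.
\item Constants $C,C_1,C_2$, and those hidden in $\lesssim$, depend only on $r,\beta,\gamma$, the dimensions, the $C^k_b$-norms of the coefficients involved, and the number $L$ in Assumption \ref{ass}. They never depend on $\xi$, on $\X$, or on the parameters $\rho,\lambda,h$ below.
\item Let $Z$ be a $\gamma$-H\"older path on a compact interval $J$. A pair $(m,m')$ is \emph{controlled by $Z$} if, with $m^\#_{s,t}:=m_{s,t}-m'_sZ_{s,t}$,
\begin{align}\label{eq:norm}
\|m\|_{\D}:=\|m\|_\infty+\|m\|_\beta+\|m'\|_\infty+\|m'\|_\beta+\|m^\#\|_{2\beta}<\infty.
\end{align}
These pairs form a Banach space $\D^\beta_Z(J)$. We usually write $m$ for $(m,m')$.
\end{itemize}

\subsection{Basic facts on rough delay equations}

\begin{definition}
A \emph{delayed $\gamma$-rough path} $\X=(X,\mathbb X,\mathbb X(-r))$ consists of a path $X\colon\R\to\R^d$ and two continuous $\R^d\otimes\R^d$-valued functions of two times, subject to two conditions. First,
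\[
\|\X\|_{\gamma;J}:=\|X\|_{\gamma;J}+\|\mathbb X\|_{2\gamma;J}+\|\mathbb X(-r)\|_{2\gamma;J}
\]
is finite for every compact interval $J$. Second, $Z_t:=(X_t,X_{t-r})$ and $\mathbb Z:=(\mathbb X,\mathbb X(-r))$ satisfy
\begin{align}\label{eq:chen}
\mathbb Z_{s,t}-\mathbb Z_{s,u}-\mathbb Z_{u,t}=Z_{s,u}\otimes X_{u,t},\qquad s<u<t.
\end{align}
\end{definition}

From now on $Z$ denotes this path, and we abbreviate $\|\X\|:=\|\X\|_{\gamma;[0,r]}$, $\D_X:=\D^\beta_X([0,r])$ and $\D_Z:=\D^\beta_Z([0,r])$. The elements of $\D_Z$ are the delayed controlled paths of \cite{NNT08,GVR25}. If $y\in\D_X$ and $\xi\in\D_X^\beta([-r,0])$, then $y$ and $\xi_{\cdot-r}$ belong to $\D_Z$, with derivatives $(y',0)$ and $(0,\xi'_{\cdot-r})$ and unchanged norms.

We use the sewing lemma \cite{Gub04}, \cite[Lemma 4.2]{FH20} in the following form. Suppose that $\|\Xi\|_{\beta;J}<\infty$ and that $|\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}|\le K(t-s)^{3\beta}$ for all $s<u<t$ in $J$. Then the Riemann sums of $\Xi$ converge to the increments of a continuous path $v$, and $|v_{s,t}-\Xi_{s,t}|\lesssim K(t-s)^{3\beta}$.

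For an $L(\R^d,\R^n)$-valued $\zeta\in\D_Z$, take $\Xi_{s,t}=\zeta_sX_{s,t}+\zeta'_s\mathbb Z_{s,t}$. By \eqref{eq:chen},
\[
\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}=-\zeta^\#_{s,u}X_{u,t}-\zeta'_{s,u}\mathbb Z_{u,t}.
\]
The limit of the Riemann sums is the rough integral. It is linear in $\zeta$ and satisfies
\begin{align}\label{eq:sewing}
\Big|\int_s^t\zeta\,\dd\X-\zeta_sX_{s,t}-\zeta'_s\mathbb Z_{s,t}\Big|\lesssim\|\X\|\big(\|\zeta^\#\|_{2\beta;[s,t]}+\|\zeta'\|_{\beta;[s,t]}\big)(t-s)^{3\beta}.
\end{align}
In particular, $\int_0^\cdot\zeta\,\dd\X$ lies in $\D_X$, with derivative $\zeta$.

\begin{lemma}\label{lem:comp}
Let $H\in C^2_b$ and $w\in\D_Z$, and set $\zeta:=H(w)$, $\zeta':=DH(w)w'$. Then
\begin{align}\label{eq:comp}
\begin{aligned}
|\zeta_{s,t}|&\lesssim|w_{s,t}|,&\qquad |\zeta'_{s,t}|&\lesssim|w'_{s,t}|+|w'_s||w_{s,t}|,\\
|\zeta'_s|&\lesssim|w'_s|,& |\zeta^\#_{s,t}|&\lesssim|w^\#_{s,t}|+|w'_sZ_{s,t}|^2.
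\end{aligned}
\end{align}
Consequently, $\zeta\in\D_Z$ and $\|\zeta\|_\D\lesssim(1+\|w\|_\D)^2$.
\end{lemma}

\begin{proof}
The bounds on $\zeta_{s,t}$, $\zeta'_s$ and $\zeta'_{s,t}$ hold because $H$ and $DH$ are bounded and Lipschitz. With $a:=w'_sZ_{s,t}=w_{s,t}-w^\#_{s,t}$,
\[
\zeta^\#_{s,t}=\big(H(w_t)-H(w_s+a)\big)+\big(H(w_s+a)-H(w_s)-DH(w_s)a\big).
\]
The first bracket is $\lesssim|w^\#_{s,t}|$, and the second is $\lesssim|a|^2$ by Taylor's formula. The last claim follows from $|a|\lesssim\|w\|_\D(t-s)^\beta$.
\end{proof}

Let $f\colon C([-r,0],\R^n)\to\R^n$ be continuous, let $G\in C^2_b(\R^n\times\R^n,L(\R^d,\R^n))$, and write $y_{t+\cdot}$ for the segment $(y_{t+\theta})_{-r\le\theta\le0}$. We study
\begin{align}\label{eq:main}
\dd y_t=f(y_{t+\cdot})\,\dd t+G(y_t,y_{t-r})\,\dd\X_t,\qquad y|_{[-r,0]}=\xi\in\D^\beta_X([-r,0]).
\end{align}
Given $y\in\D_X$ with $y_0=\xi_0$, extend $y$ by $\xi$ and put
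\[
w_t:=(y_t,\xi_{t-r}),\qquad F_t:=f(y_{t+\cdot}),\qquad 0\le t\le r.
\]
Then $w\in\D_Z$ and $F$ is continuous. The \emph{Picard map} sends $y$ to the element of $\D_X$ given by
\[
\Phi_\xi(y):=\xi_0+\int_0^\cdot F_u\,\dd u+\int_0^\cdot G(w)\,\dd\X,\qquad\Phi_\xi(y)':=G(w).
\]

\begin{definition}
A \emph{solution of \eqref{eq:main} on $[0,r]$} is a fixed point of $\Phi_\xi$. A \emph{global solution} is controlled by $X$ on each compact subinterval of $[0,\infty)$ and solves the equation in this sense on each interval $[kr,(k+1)r]$, $k\ge0$, with the preceding segment as initial value.
\end{definition}

Thus $y'_t=G(y_t,y_{t-r})$, as in \cite{GVR25}. The integral form of \eqref{eq:main} holds for all $0\le s<t$ by adding up the pieces between multiples of $r$.

\section{Weighted seminorms}\label{sec:weights}

Throughout this section, $\rho$, $\lambda$ and $h$ are positive numbers with
\begin{align}\label{eq:param}
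\rho\ge1+\|\X\|,\qquad\lambda\ge1,\qquad\lambda h\le1,\qquad\rho h^\beta\le1.
\end{align}
For a path $m$ and a function $g$ of two times on $[0,r]$, and for $\alpha>0$, define
\[
[m]_0:=\sup_te^{-\lambda t}|m_t|,\qquad[g]_\alpha:=\sup_{0<t-s\le h}e^{-\lambda t}\frac{|g_{s,t}|}{(t-s)^\alpha}.
\]
Our seminorm on $\D_Z$ is
\[
\nn{m}:=h^\beta\big([m]_\beta+[m']_0\big)+h^{2\beta}\big([m^\#]_{2\beta}+[m']_\beta\big).
\]
It vanishes on constant paths with zero derivative, and $\nn m\le h^\beta\|m\|_\D$. The first lemma goes in the opposite direction.

\begin{lemma}\label{lem:compare}
Every $m\in\D_Z$ satisfies
\begin{align}\label{eq:sup}
[m]_0\le|m_0|+\frac{2}{\lambda h}\nn m.
\end{align}
If $m\in\D_X$, then also
\begin{align}\label{eq:equiv}
\|m\|_\D\lesssim e^{\lambda r}h^{-2\beta}\big(|m_0|+h^{-1}\nn m\big).
\end{align}
\end{lemma}

\begin{proof}
We have $|m_{s,t}|\le e^{\lambda t}\nn m$ whenever $t-s\le h$. Going from $t$ back to $0$ in steps of length $h$, the last one possibly shorter, we find
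\[
|m_t-m_0|\le\nn m\sum_{k\ge0}e^{\lambda(t-kh)}\le\frac{2e^{\lambda t}}{\lambda h}\nn m,
\]
since $1-e^{-x}\ge x/2$ on $[0,1]$. This is \eqref{eq:sup}.

Put $M:=e^{\lambda r}(|m_0|+h^{-1}\nn m)$. Then $\|m\|_\infty\le2M$ and $\|m'\|_\infty\le h^{1-\beta}M\le h^\beta M$. As $h^\beta\|\X\|\le1$, the three quantities $|m_{s,t}|$, $|m'_{s,t}|$ and $|m^\#_{s,t}|$ are all $\lesssim M$. The H\"older quotients in \eqref{eq:norm} are therefore $\lesssim h^{-2\beta}M$ for $t-s>h$. For $t-s\le h$, they are at most $e^{\lambda r}h^{-2\beta}\nn m\le h^{-2\beta}M$ by definition.
\end{proof}

Both integrals in the Picard map gain a power of $h$.

\begin{lemma}\label{lem:int}
Let $F$ be continuous and $\zeta\in\D_Z$. Equip the two integrals below with the derivatives $0$ and $\zeta$, respectively. Then
\[
\nn{\int_0^\cdot F_u\,\dd u}\le2h[F]_0,\qquad\nn{\int_0^\cdot\zeta\,\dd\X}\lesssim\rho h^\beta\big([\zeta]_0+\nn\zeta\big).
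\]
\end{lemma}

\begin{proof}
The first bound follows from $|\int_s^tF_u\,\dd u|\le e^{\lambda t}[F]_0(t-s)$ and $2\beta\le1$. For $v:=\int_0^\cdot\zeta\,\dd\X$, estimate \eqref{eq:sewing} gives
\[
[v^\#]_{2\beta}\lesssim\rho\Big([\zeta']_0+h^\beta\big([\zeta^\#]_{2\beta}+[\zeta']_\beta\big)\Big)\le\rho h^{-\beta}\nn\zeta.
\]
The other terms of $\nn v$ satisfy
\[
[v]_\beta\le\rho[\zeta]_0+h^\beta[v^\#]_{2\beta},\qquad[v']_0=[\zeta]_0,\qquad[v']_\beta=[\zeta]_\beta\le h^{-\beta}\nn\zeta.
\]
Inserting these four bounds into the definition of $\nn v$ proves the claim.
\end{proof}

The third derivative of $G$ is needed only in the next lemma.

\begin{lemma}\label{lem:diff}
Let $G\in C^3_b$ and $\lambda h=1$. If $\|w\|_\D,\|\tilde w\|_\D\le2\rho$, then $\zeta:=G(w)-G(\tilde w)$ satisfies
\[
[\zeta]_0+\nn\zeta\lesssim\rho^2\big(|w_0-\tilde w_0|+\nn{w-\tilde w}\big).
\]
\end{lemma}

\begin{proof}
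The function $H(p,q):=\int_0^1DG(q+\theta(p-q))\,\dd\theta$ is in $C^2_b$, and $G(p)-G(q)=H(p,q)(p-q)$. Put $K:=H(w,\tilde w)$ and $u:=w-\tilde w$. The identity and its derivative give $\zeta=Ku$ and $\zeta'=K'u+Ku'$, whence
\begin{align*}
\zeta_{s,t}&=K_{s,t}u_t+K_su_{s,t},\\
\zeta'_{s,t}&=K'_{s,t}u_t+K'_su_{s,t}+K_{s,t}u'_t+K_su'_{s,t},\\
\zeta^\#_{s,t}&=K^\#_{s,t}u_s+K_{s,t}u_{s,t}+K_su^\#_{s,t}.
\end{align*}
By Lemma \ref{lem:comp}, $\|K\|_\D\lesssim\rho^2$. Assigning the weight $e^{-\lambda t}$ to the factor involving $u$, we obtain $[\zeta]_0\lesssim\rho^2[u]_0$ and
\begin{align*}
[\zeta]_\beta+[\zeta']_0&\lesssim\rho^2\big([u]_0+[u]_\beta+[u']_0\big),\\
[\zeta^\#]_{2\beta}+[\zeta']_\beta&\lesssim\rho^2\big([u]_0+[u]_\beta+[u']_0+[u^\#]_{2\beta}+[u']_\beta\big).
\end{align*}
Since $h\le1$, it follows that $[\zeta]_0+\nn\zeta\lesssim\rho^2([u]_0+\nn u)$. Finally, $[u]_0\le|u_0|+2\nn u$ by \eqref{eq:sup}.
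\end{proof}

\section{Existence, uniqueness, and the polynomial bound}\label{sec:main}

\begin{assumption}\label{ass}
The driver $\X$ is a delayed $\gamma$-rough path, and $G\in C^3_b(\R^n\times\R^n,L(\R^d,\R^n))$. There is $L\ge1$ such that
\[
|f(0)|\le L,\qquad|f(\chi)-f(\tilde\chi)|\le L\|\chi-\tilde\chi\|_\infty\quad\text{for all }\chi,\tilde\chi\in C([-r,0],\R^n).
\]
\end{assumption}

The drift $f(\chi)=A(\chi_0,\int_{-r}^0\chi_\theta\,\pi(\dd\theta))$ of \eqref{eq:linear} satisfies this condition, with $L$ determined by $\|A\|$ and the total variation of $\pi$. Since $2+1/\beta<5$, the following statement contains \cite[Theorem 3.2]{GVR25}, read with the norm \eqref{eq:norm}, and one may take $Q(a,b)=C(1+a+b)^5$ there.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, equation \eqref{eq:main} has a unique global solution for every $\xi\in\D^\beta_X([-r,0])$. Its restriction $\phi_\X(\xi)$ to $[0,r]$ satisfies
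\begin{align}\label{eq:bound}
\|\phi_\X(\xi)\|_\D\le C\big(1+\|\xi\|_\D+\|\X\|_{\gamma;[0,r]}\big)^{2+1/\beta}.
\end{align}
The map $\phi_\X\colon\D^\beta_X([-r,0])\to\D^\beta_X([0,r])$ is continuous. More precisely,
\begin{align}\label{eq:lip}
\|\phi_\X(\xi)-\phi_\X(\tilde\xi)\|_\D\le\exp\Big(C\big(1+\|\xi\|_\D+\|\tilde\xi\|_\D+\|\X\|_{\gamma;[0,r]}\big)^{45}\Big)\|\xi-\tilde\xi\|_\D.
\end{align}
\end{theorem}

\begin{proof}
We use the seminorm twice: with a fixed $\lambda$ to find an invariant set, and with $\lambda=1/h$ to obtain a contraction.\smallskip

\textbf{Step 1.} \emph{An invariant set of polynomial size.} Let $\rho:=1+\|\xi\|_\D+\|\X\|$ and $\lambda:=8L$. For $h$ satisfying \eqref{eq:param}, consider
\[
\mathcal B:=\big\{y\in\D_X:\ y_0=\xi_0,\ \|y'\|_\infty\le\|G\|_\infty,\ \nn y\le1\big\}.
\]
This set is closed in $\D_X$ and contains the constant path $(\xi_0,0)$. Let $y\in\mathcal B$. Then $\nn w\le\nn y+h^\beta\|\xi\|_\D\le2$ and $\|w'\|_\infty\lesssim\rho$. Moreover,
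\[
|w'_sZ_{s,t}|\le|y'_sX_{s,t}|+|\xi_{s-r,t-r}-\xi^\#_{s-r,t-r}|\lesssim\rho\,(t-s)^\beta.
\]
Hence \eqref{eq:comp} gives
\[
[G(w)]_0+\nn{G(w)}\lesssim1+\nn w+\rho h^\beta\nn w+(\rho h^\beta)^2\lesssim1.
\]
For the drift, we use $e^{-\lambda t}\sup_{0\le u\le t}|y_u|\le[y]_0$ and \eqref{eq:sup} to get
\[
[F]_0\le L\big(1+\|\xi\|_\infty+[y]_0\big)\le2L\rho+\frac{2L}{\lambda h}.
\]
By Lemma \ref{lem:int} and $h\le h^\beta$, there is a constant $C_1\ge8L$ such that
\begin{align}\label{eq:key}
\nn{\Phi_\xi(y)}\le\frac{4L}{\lambda}+C_1\rho h^\beta=\frac12+C_1\rho h^\beta.
\end{align}
Define $h$ by $C_1\rho h^\beta=\frac12$, which is compatible with \eqref{eq:param}. Since $\Phi_\xi(y)$ starts at $\xi_0$ and has derivative $G(w)$, we conclude that $\Phi_\xi(\mathcal B)\subset\mathcal B$. Furthermore, $e^{\lambda r}=e^{8Lr}$ is a constant, so \eqref{eq:equiv} yields
\begin{align}\label{eq:size}
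\|y\|_\D\lesssim h^{-2\beta}(\rho+h^{-1})\lesssim\rho^{2+1/\beta}\qquad\text{for all }y\in\mathcal B.
\end{align}
The set $\mathcal B$ remains fixed from here on.\smallskip

\textbf{Step 2.} \emph{Contraction on bounded sets.} Let $R\ge1+\|\X\|$. Take initial values $\xi,\tilde\xi$ and paths $y,\tilde y\in\D_X$ with $y_0=\xi_0$ and $\tilde y_0=\tilde\xi_0$, all four of norm at most $R$. We apply Section \ref{sec:weights} with $R$ in place of $\rho$, with a new $h\le R^{-1/\beta}$, and with $\lambda=1/h$. Denote the corresponding seminorm by $\nn{\cdot}_*$, and put $\Delta:=\nn{y-\tilde y}_*+\|\xi-\tilde\xi\|_\D$. Then
\[
|w_0-\tilde w_0|+\nn{w-\tilde w}_*\lesssim\Delta,\qquad[F-\tilde F]_0\le L\big(\|\xi-\tilde\xi\|_\infty+[y-\tilde y]_0\big)\le2L\Delta,
\]
where the last inequality is \eqref{eq:sup}. Lemmas \ref{lem:int} and \ref{lem:diff} provide $C_2\ge1$ with
\[
\nn{\Phi_\xi(y)-\Phi_{\tilde\xi}(\tilde y)}_*\le C_2R^3h^\beta\Delta.
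\]
Defining $h$ by $C_2R^3h^\beta=\frac12$, we arrive at
\begin{align}\label{eq:contraction}
\nn{\Phi_\xi(y)-\Phi_{\tilde\xi}(\tilde y)}_*\le\tfrac12\nn{y-\tilde y}_*+\tfrac12\|\xi-\tilde\xi\|_\D.
\end{align}

\textbf{Step 3.} \emph{The solution on $[0,r]$.} Choose $R\ge\rho$ larger than the bound in \eqref{eq:size}. All paths in $\mathcal B$ start at $\xi_0$, so by \eqref{eq:equiv} the distance $\nn{y-\tilde y}_*$ is equivalent to $\|y-\tilde y\|_\D$ on $\mathcal B$, and is therefore complete. By \eqref{eq:contraction} with $\tilde\xi=\xi$, the map $\Phi_\xi$ is a contraction of $\mathcal B$. Its fixed point is a solution, and \eqref{eq:size} is the bound \eqref{eq:bound}.

Now let $y$ and $\tilde y$ be any solutions on $[0,r]$ with initial values $\xi$ and $\tilde\xi$, and take $R$ large enough for Step 2 to apply. Then \eqref{eq:contraction} gives $\nn{y-\tilde y}_*\le\|\xi-\tilde\xi\|_\D$, and \eqref{eq:equiv} turns this into
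\[
\|y-\tilde y\|_\D\le e^{C/h}\|\xi-\tilde\xi\|_\D,\qquad h^{-1}\lesssim R^{3/\beta}\le R^9.
\]
For $\tilde\xi=\xi$, this is uniqueness. By \eqref{eq:bound} we may then take $R\lesssim(1+\|\xi\|_\D+\|\tilde\xi\|_\D+\|\X\|)^5$, which proves \eqref{eq:lip}.\smallskip

\textbf{Step 4.} \emph{The global solution.} A time shift of $\X$ is again a delayed rough path. Step 3 therefore determines the solution uniquely on $[r,2r]$, $[2r,3r]$, and so on, each segment serving as the initial value for the next. At a time $kr$ with $k\ge1$, the two adjacent pieces have the same value and the same derivative $G(y_{kr},y_{(k-1)r})$. The identity
\[
y^\#_{s,t}=y^\#_{s,u}+y^\#_{u,t}+y'_{s,u}X_{u,t}
\]
shows that their concatenation is controlled by $X$ on every compact subinterval of $[0,\infty)$.
\end{proof}

\begin{remark}\label{rem:norm}
The norm in \cite[(1.1)]{GVR25} is \eqref{eq:norm} without the term $\|m\|_\beta$. We have
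\[
\|\xi\|_\beta\lesssim\|\xi'\|_\infty\|X\|_{\gamma;[-r,0]}+\|\xi^\#\|_{2\beta}.
\]
So for fixed $X$ the two norms are equivalent, and existence, uniqueness and continuity mean the same for both. With the smaller norm, \eqref{eq:bound} gives a polynomial bound in terms of $\xi$ and $\|\X\|_{\gamma;[-r,r]}$, which serves equally well for moment estimates. (Allowing $s>t$ in the seminorms is also harmless, since $m^\#_{t,s}=m'_{s,t}X_{s,t}-m^\#_{s,t}$.)

However, either $\|\xi\|_\beta$ or $\|X\|_{\gamma;[-r,0]}$ has to enter the bound. To see this, let $\gamma<\frac12$, $n=d=1$, $r=2\pi$ and $f=0$. Let $G(x,z)=g(z)$, where $g$ is smooth with compact support and $g(z)=z^2$ on $[-1,1]$. For $N\in\N$, put
\[
X_t=\sin(Nt)\quad(t\le0),\qquad X_t=N^{-2\gamma}\sin(2Nt)\quad(t\ge0),
\]
and define both areas by Riemann--Stieltjes integration. The initial value $\xi=X|_{[-r,0]}$ with $\xi'=1$ has $\|\xi\|_\infty=1$ and $\xi^\#=0$. On $[0,r]$ we have $\mathbb X_{s,t}=\frac12X_{s,t}^2$. Since $\sin(v)\cos(2v)$ has a bounded primitive,
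\[
|X_{s,t}|+|\mathbb X_{s,t}(-r)|\lesssim N^{-2\gamma}\min\{1,N(t-s)\}\le(t-s)^{2\gamma}.
\]
Thus $\|\X\|_{\gamma;[0,r]}$ and the smaller norm of $\xi$ are bounded in $N$. But $y_r=\int_0^{2\pi}\sin^2(Nu)\,\dd X_u=-\pi N^{1-2\gamma}$ is unbounded.
\end{remark}

\section{Random dynamical systems}\label{sec:rds}

Let $\vartheta$ map a set $\Omega$ to itself, and let $\X(\omega)$, $\omega\in\Omega$, be delayed $\gamma$-rough paths with $\X_{s,t}(\vartheta\omega)=\X_{s+r,t+r}(\omega)$. Put $E_\omega:=\D^\beta_{X(\omega)}([-r,0])$. For $\xi\in E_\omega$ and $k\in\N$, let $\varphi^k_\omega(\xi):=y_{kr+\cdot}$, where $y$ is the global solution of \eqref{eq:main} driven by $\X(\omega)$.

\begin{corollary}\label{cor:cocycle}
Let $f$ and $G$ be as in Assumption \ref{ass}. Then $\varphi^k_\omega\colon E_\omega\to E_{\vartheta^k\omega}$ is Lipschitz on bounded sets, and $\varphi^{p+q}_\omega=\varphi^p_{\vartheta^q\omega}\circ\varphi^q_\omega$ for all $p,q\in\N$.
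\end{corollary}

\begin{proof}
Shifting time by $r$ identifies $\D^\beta_{X(\omega)}([0,r])$ isometrically with $E_{\vartheta\omega}$, and $\phi_{\X(\omega)}$ with $\varphi^1_\omega$. By Step 4 above, $\varphi^k_\omega=\varphi^1_{\vartheta^{k-1}\omega}\circ\dots\circ\varphi^1_\omega$. This gives the cocycle identity, and the Lipschitz property follows from \eqref{eq:bound} and \eqref{eq:lip}.
\end{proof}

For fractional Brownian motion with Hurst parameter in $(\frac13,\frac12)$, such a family $\X(\omega)$ is constructed in \cite[Theorem 4.7]{GVR25}. Given that construction, Corollary \ref{cor:cocycle} extends \cite[Theorem 4.8]{GVR25} to $G\in C^3_b$ and to Lipschitz drifts.

\end{document}
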